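\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\F}{{\cal F}}
\newcommand{\T}{{\cal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}

\title{\sf Pathwise uniqueness of the squared Bessel and CIR processes with skew reflection on monotone and $\frac12$-H\"older curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Given $\sigma,\delta>0$, $b\ge0$, $p\in(0,1)$ and a continuous curve $\lambda^2\ge0$ of locally bounded variation, we consider
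$$
dR_t=\sigma\sqrt{|R_t|}\,dW_t+\frac{\sigma^2}{4}(\delta-bR_t)\,dt+(2p-1)\,d\ell^0_t(R-\lambda^2).
$$
We prove pathwise uniqueness for every monotone curve and all parameters, with no further assumption. For strictly positive curves that are not monotone, we show that the critical modulus of continuity is $\sqrt h$, and that at this modulus the answer depends on the constant. Uniqueness holds under a one-sided $\frac12$-H\"older bound on $\lambda$ with constant below $\sigma c_*/2$, where $c_*\approx0.765$. For every $p\ne\frac12$ it fails, from every initial value, for a curve that is the difference of two increasing $\frac12$-H\"older functions. If $p>\frac12$, no condition is needed at the zeros of the curve at positive times.

\section{Introduction}
This article is concerned with the equation
\begin{equation}\label{cir}
R_t=R_0+\int_0^t\sigma\sqrt{|R_s|}\,dW_s+\int_0^t\frac{\sigma^2}{4}(\delta-bR_s)\,ds+(2p-1)\ell^0_t(R-\lambda^2),
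\end{equation}
which describes a squared Bessel or Cox-Ingersoll-Ross (CIR) process meeting a moving permeable barrier. Here $\sigma,\delta>0$, $b\ge0$, $p\in(0,1)$, $R_0\ge0$, and $\ell^0$ is the symmetric semimartingale local time. The function $\lambda:\R^+\to\R^+$ is continuous, and $\lambda^2$ has locally bounded variation. We write
$$
\beta:=2p-1,\qquad \overline p:=\sgn\beta .
$$

\subsection{Motivations and earlier work}
Trutnau \cite[Theorem 2.12]{Tr} gave an analytic criterion for pathwise uniqueness of (\ref{cir}). He deduced in \cite[Corollary 2.13]{Tr} that uniqueness holds if
\begin{equation}\label{old}
d\lambda^2\le\frac{\sigma^2\delta}{4}\,dt\quad (p>\tfrac12),\qquad\mbox{or}\qquad
d\lambda^2\ge\frac{\sigma^2}{4}(\delta-b\lambda^2)\,dt\quad (p<\tfrac12),
\end{equation}
and asked whether these conditions can be substantially improved. His heuristics suggested that a rapidly increasing curve might produce several solutions when $p>\frac12$. Weak solutions were constructed in \cite{Tr5} for $\lambda\in H^{1,2}_{loc}$, under some further restrictions.

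For non-degenerate diffusions, fixed barriers are classical \cite{hs,LeGall}, and $C^1$ curves are treated by \'Etor\'e and Martinez \cite{em}. Kopytko and Shevchuk \cite{ks} use parabolic potentials to construct Feller processes with a membrane whose H\"older exponent exceeds $\frac12$. For a different equation, perturbed Brownian motion with full reflection, Wang \cite{wang} recently proved well-posedness when the upward increments of the curve are $o(\sqrt h)$.

\subsection{Uniqueness and non-uniqueness results}
Our main uniqueness result is Theorem \ref{main}. Its first consequence (Corollary \ref{explicit}) is that {\it pathwise uniqueness holds for every monotone curve}, whatever the parameters are. The curve may be singular, may have any modulus of continuity, and may vanish. Thus speed alone never destroys uniqueness. Uniqueness also holds for every locally Lipschitz $\lambda^2$.

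To describe the second consequence, let $c_*\approx0.765$ be the unique root of
\begin{equation}\label{cstar}
\int_0^\infty v^{-3/2}\big(1-e^{cv-v^2/2}\big)\,dv=0 .
\end{equation}
If $p>\frac12$, or if $\lambda$ has no zeros, then pathwise uniqueness holds whenever, locally,
\begin{equation}\label{new}
\overline p\,\big(\lambda(t)-\lambda(s)\big)\le\frac{\sigma}{2}\,c\,\sqrt{t-s}\quad(s<t),\qquad\mbox{with some } c<c_* .
\end{equation}
Theorem \ref{main} allows (\ref{new}) and monotonicity to alternate along the curve, and it contains both cases of (\ref{old}).

The smallness of $c$ cannot be dropped. For every $p\neq\frac12$, Theorem \ref{counter} gives a strictly positive, absolutely continuous curve with
$$
\int_s^t|\lambda'(u)|\,du\le C\sqrt{t-s}\quad(s<t)
$$
for which even uniqueness in law fails, from every initial value. This curve is a difference of two increasing $\frac12$-H\"older functions. So the threshold for uniqueness is the modulus $c\sqrt h$ with a finite, positive critical constant. We do not determine this constant. For $p<\frac12$ we also do not claim that our conditions at the zeros of $\lambda$ are optimal.

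\subsection{The method}
As in \cite{Tr}, we use that the maximum and minimum of two solutions are solutions. Where $\lambda>0$, this reduces the problem to uniqueness in law for Brownian motion with skew reflection on a curve (Section \ref{two}).

For a monotone curve, the expected local time solves a singular Volterra equation whose kernel has one sign. It is the kernel of the classical integral equation for first passage densities, see \cite{peskir}. We construct a weight for which the equation is a contraction with constant $|\beta|$ (Section \ref{three}). Under (\ref{new}), we compare an arbitrary solution with the one for a step curve of mesh $r^2$. A forward and a backward estimate, both with an exponent $\alpha>\frac12$, bound the error by $r^{2\alpha-1}$ times the variation of the curve (Section \ref{four}). The zeros of $\lambda$ are handled by a maximum principle for distribution functions (Section \ref{five}).

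For the counterexample (Section \ref{six}) we show that an oscillating curve can imitate an arbitrarily strong drift. We then build a self-similar curve that carries one bit of information from infinitely small scales to the unit scale. Errors are corrected at each scale by a circuit of the kind introduced by Moore and Shannon \cite{ms}.

\section{Reduction to Brownian motion with skew reflection on a curve}\label{two}
Filtrations satisfy the usual conditions. We assume $p\ne\frac12$, the other case being classical \cite{YW}. The right and left local times at $a$ are $\ell^{a+}$ and $\ell^{a-}$, normalized as in \cite[Chapter VI]{RY}, and $\ell^0=\frac12(\ell^{0+}+\ell^{0-})$. With $\sgn0=0$, put
$$
H(x):=x-\beta|x|,\qquad g(x):=1-\beta\sgn x .
$$
For continuous semimartingales $X,N$, Tanaka's formula shows that
\begin{equation}\label{H}
dX=dN+\beta\,d\ell^0(X)\quad\Longrightarrow\quad dH(X)=g(X)\,dN .
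\end{equation}

We use three facts from \cite[Lemmas 2.1, 2.5(ii), 2.7(ii)]{Tr}. A solution of (\ref{cir}) is nonnegative and spends zero time at $0$. The maximum and minimum of two solutions with the same Brownian motion and initial value are solutions. For strictly increasing $F\in C^2$, one has $d\ell^0(F(R)-F(\lambda^2))=F'(\lambda^2)\,d\ell^0(R-\lambda^2)$.

The {\it free process} $U$ is the solution of (\ref{cir}) without the local time term. By the Yamada-Watanabe argument \cite[IX.3]{RY}, $\overline p(R-U)\ge0$ if $R$ and $U$ share their initial value and Brownian motion, and two solutions of (\ref{cir}) can separate only at a point of the curve. Wherever pathwise uniqueness holds, solutions with ordered initial values stay ordered, since one may switch from one to the other when they meet.

The {\it model equation}, for a continuous $f:[0,T]\to\R$ of bounded variation, is
\begin{equation}\label{model}
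dY_t=dW_t+\beta\,d\ell_t,\qquad \ell:=\ell^0(X),\quad X:=Y-f .
\end{equation}
It is invariant under Brownian scaling, and under changing the signs of $Y,W,f,\beta$ together. For Lipschitz $f$ it has a pathwise unique strong solution, by (\ref{H}) and \cite{nakao,LeGall}. For a {\it step curve}, that is, a right-continuous piecewise constant function with finitely many jumps, we solve (\ref{model}) interval by interval. We call $f$ {\it admissible} if it is continuous, of bounded variation, and either monotone or such that
\begin{equation}\label{Hc}
\overline p\,\big(f(t)-f(s)\big)\le c\sqrt{t-s}\qquad(0\le s<t\le T)
\end{equation}
for some $c<\infty$.

\begin{lem}\label{push}
(i) Let $f$ be monotone. Suppose that between stopping times $\zeta\le\zeta'\le\zeta+h$ the process $Y$ solves (\ref{model}) with an additional drift bounded by $B$. Then
$$
(1-|\beta|)\,E[\ell_{\zeta'}-\ell_\zeta\,|\,\F_\zeta]\le3\sqrt h+2Bh .
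$$
(ii) Under (\ref{Hc}), every solution satisfies $|\beta|(\ell_t-\ell_s)\le c\sqrt{t-s}+\osc_{[s,t]}W$.
\end{lem}
\begin{proof}
(i) We may assume that $f$ is nondecreasing. Since $d\ell^{0+}(X)-d\ell^{0-}(X)=2\I_{\{X=0\}}dX$,
\begin{equation}\label{left}
d\ell^{0-}(X)=(1-\beta)\,d\ell+\I_{\{X=0\}}df\ge(1-\beta)\,d\ell .
\end{equation}
Let $r=\sqrt h$ and $\phi(x)=r(1-e^{-x/r})$, so that $0\le\phi\le r$, $0<\phi'\le\phi'(0)=1$ and $|\phi''|\le1/r$ on $\R^+$. In It\^o's formula for $\phi(X^-)$ the $df$ term is nonnegative. Hence the conditional mean of the increment of $\frac12\ell^{0-}(X)$ is at most $r+Bh+h/(2r)$.

(ii) If $s'$ and $t'$ are the first and last zeros of $X$ in $[s,t]$, then $\beta(\ell_t-\ell_s)=f(t')-f(s')-(W_{t'}-W_{s'})$.
\end{proof}

\begin{lem}\label{compact}
Let $f_n\to f$ uniformly, where the $f_n$ are admissible, and either all are monotone or all satisfy (\ref{Hc}) with the same $c$. Assume $|df_n|\le\nu_n$, where $\nu_n$ converges weakly to a finite measure $\nu$ without atoms. Let $Y^n$ solve (\ref{model}) for $f_n$, from times $s_n\to s$ and with tight initial laws. Then $(Y^n)$ is tight, and every limit point solves (\ref{model}) for $f$ from time $s$.
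\end{lem}
\begin{proof}
Let $\beta>0$, and extend all processes by constants before their starting times. By Lemma \ref{push}, $E[\ell^n_t-\ell^n_u|\F_u]\le C\sqrt{t-u}$. Iteration gives $E(\ell^n_t-\ell^n_u)^k\le k!\,C^k(t-u)^{k/2}$, and tightness follows. By Skorokhod's representation we may assume $(Y^n,W^n,\ell^n)\to(Y,W,A)$ uniformly. In the filtration of the limit, $W$ is a Brownian motion, $dY=dW+\beta\,dA$, and $E[A_t-A_u|\F_u]\le C\sqrt{t-u}$. The process $A$ increases only on $\{X=0\}$.

We claim that $P(Y_t=z)=0$ for $t>s$ and $z\in\R$. Let $u_k=t-4^{-k}$ and $K=2(1+C)$. If $|Y_{u_k}-z|>K2^{-k}$, then $P(Y_t=z|\F_{u_k})\le\frac12$ by Markov's inequality. By L\'evy's zero-one law, on $\{Y_t=z\}$ we therefore have $|Y_{u_k}-z|\le K2^{-k}$ for all large $k$. But by Borel-Cantelli,
$$
Y_{u_{k+1}}-Y_{u_k}\ge W_{u_{k+1}}-W_{u_k}>2K2^{-k}\quad\mbox{infinitely often}.
$$
This proves the claim.

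Hence the zero set of $X$ in $[s,T]$ is a.s.\ null for $dt+\nu$. Approximating $\sgn$ by continuous functions, we can pass to the limit in $d|X^n|=\sgn(X^n)(dW^n-df_n)+d\ell^n$. We get $d|X|=\sgn(X)\,dX+dA$, that is, $A=\ell^0(X)$.
\end{proof}

Let $f$ be admissible. Applying the lemma to mollifications of $f$, we see that there is a solution from every point $(s,y)$. Applying it with $f_n=f$, we see that the set of solution laws is compact and upper semicontinuous in $(s,y)$, so it has a Borel selection \cite[Section 12.1]{SV}. The path of $Y$ determines $\ell$, by the occupation times formula, and hence $W$. So solutions are preserved by conditioning and by concatenation at stopping times. The arguments of \cite[Sections 6.1, 6.2]{SV} then give two consequences. A solution given up to a stopping time can be continued. If the one-dimensional marginals are unique from every starting point, then uniqueness in law holds, also for solutions stopped on leaving an interval.

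Now put $Y=\frac2\sigma\sqrt R$ and $f=\frac2\sigma\lambda$. As long as $R$ and $\lambda$ are positive, (\ref{cir}) is equivalent to
\begin{equation}\label{root}
dY=dW+\Big(\frac{\delta-1}{2Y}-\frac{\sigma^2b}{8}Y\Big)dt+\beta\,d\ell^0(Y-f).
\end{equation}
On an interval $(a,a')$ with $0<a<a'<\infty$ the drift is bounded. Girsanov's theorem thus gives a bijection between the laws of solutions of (\ref{root}) and of (\ref{model}), both stopped on leaving $(a,a')$.

\begin{lem}\label{local}
Let $\lambda>0$ on $[0,T]$, and let $f=\frac2\sigma\lambda$ be admissible.
\begin{itemize}
\item[(i)] Equation (\ref{cir}) has a weak solution on $[0,T]$, and every solution given up to a stopping time can be continued up to $T$.
\item[(ii)] If the one-dimensional marginals of (\ref{model}) are unique from every starting point, then pathwise uniqueness holds for (\ref{cir}) on $[0,T]$.
\end{itemize}
\end{lem}
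\begin{proof}
Fix $0<a<\min f$ and $a'>\max f$.

(i) Use (\ref{root}) until $Y$ leaves $(a,a')$, then the free process until $Y$ enters $[\min f,\max f]$, and so on. The free phases cross a fixed distance, so only finitely many occur before $T$.

(ii) Let $S\ge I$ be the maximum and minimum of two solutions, and $\zeta=\inf\{t:S_t>I_t\}$. Fix a rational $u\ge0$, and condition on $\F_u$ on the event $\{\zeta\ge u,\ \frac2\sigma\sqrt{S_u}\in(a,a')\}$. The processes $\frac2\sigma\sqrt S$ and $\frac2\sigma\sqrt I$, each stopped at its first exit from $(a,a')$ after $u$, are ordered and have the same law. So they coincide. On $\{\zeta<T\}$ the solutions are on the curve at time $\zeta$. Hence for some rational $u\le\zeta$ that exit occurs after $\zeta$, which is a contradiction.
\end{proof}

\section{Uniqueness for monotone curves}\label{three}
Let $\varphi_h$ be the centered Gaussian density with variance $h$, and $q(a,h):=\frac ah\varphi_h(a)=-\varphi_h'(a)$. For a continuous nondecreasing $f$ on $[0,T]$ we define the positive operator
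$$
Ku(s):=\int_s^Tq\big(f(t)-f(s),t-s\big)\,u(t)\,dt .
$$
For a solution of (\ref{model}) from $(0,y)$ let $L(t):=E\ell_t$. This function is finite and continuous by Lemma \ref{push}.

\begin{lem}\label{weight}
There is a lower semicontinuous $w:[0,T)\to(0,\infty]$ such that $Kw\le w$, and $\int w\,dL\le2/(1-\beta)$ for every solution.
\end{lem}
\begin{proof}
Fix a smooth nondecreasing $\phi$ with $\phi=0$ on $(-\infty,1]$ and $\phi=1$ on $[2,\infty)$. Put
$$
v(s):=2E\phi'\big(f(T)-f(s)-W_{T-s}\big)>0,\qquad w:=\sum_{m\ge0}K^mv .
$$
Then $w=v+Kw$, and $w$ is lower semicontinuous by Fatou's lemma.

Choose smooth nondecreasing $f_n\to f$ uniformly, and define $K_n,v_n$ with $f_n$ in place of $f$. Let $F_n$ be the bounded solution on $[0,T]\times\R^+$ of
$$
\partial_sF_n+\tfrac12\partial_{xx}F_n+f_n'(s)\partial_xF_n=0,\qquad F_n(s,0)=0,\quad F_n(T,\cdot)=\phi .
$$
It is smooth with bounded derivatives, and $0\le F_n\le1$. Put $w_n(s):=\partial_xF_n(s,0)\ge0$. If $D$ is a continuous semimartingale with $dD=f_n'\,dt-dW$ on $\{D>0\}$, then the formulas of Tanaka and It\^o show that
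\begin{equation}\label{mart}
F_n(t,D_t^+)-\frac12\int^t w_n\,d\ell^{0+}(D)\quad\mbox{is a martingale.}
\end{equation}

First take $D_t=f_n(t)-z-(W_t-W_s)$, $t\ge s$. This gives
$$
F_n\big(s,(f_n(s)-z)^+\big)=E\phi\big(f_n(T)-z-W_{T-s}\big)-\frac12\int_s^Tw_n(t)\varphi_{t-s}(f_n(t)-z)\,dt .
$$
We take the symmetric derivative in $z$ at $z=f_n(s)$. The symmetric difference quotients of the kernel are bounded by $\|\varphi''_{t-s}\|_\infty(f_n(t)-f_n(s))\le C_n(t-s)^{-1/2}$, so dominated convergence applies. We obtain $w_n=v_n+K_nw_n$. By Fatou's lemma $\underline w:=\liminf w_n$ satisfies $\underline w\ge v+K\underline w$. Iterating, $\underline w\ge w$.

Next take $D=f_n-Y-a$ with $a>\|f_n-f\|_\infty$. This is allowed, because $D<0$ whenever $Y=f$. Now (\ref{mart}) gives $E\int_0^Tw_n\,d\ell^{a+}(f_n-Y)\le2$. Integrate over $a\in(\eps,2\eps)$, use the occupation times formula, and let $n\to\infty$:
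$$
E\int_0^Tw(s)\,\frac1\eps\,\I_{\{-2\eps<X_s<-\eps\}}\,ds\le2 .
$$
As $\eps\to0$, the measures $\eps^{-1}\I_{\{-2\eps<X_s<-\eps\}}ds$ converge weakly to $d\ell^{0-}(X)$, a.s. Lower semicontinuity gives $E\int w\,d\ell^{0-}(X)\le2$, and (\ref{left}) concludes the proof.
\end{proof}

\begin{prop}\label{monotone}
If $f$ is continuous and monotone, then the one-dimensional marginals of (\ref{model}) are unique from every starting point.
\end{prop}
\begin{proof}
We may assume that $f$ is nondecreasing and that the starting point is $(0,y)$. It\^o's formula for $s\mapsto\varphi_{t-s+\eps}(z-Y_s)$ gives
\begin{equation}\label{duhamel}
E\varphi_\eps(z-Y_t)=\varphi_{t+\eps}(z-y)+\beta\int_0^tq\big(z-f(s),t-s+\eps\big)\,dL(s).
\end{equation}
So $L$ determines the marginals. Let $L,L'$ belong to two solutions, and $M=dL-dL'$. By Lemma \ref{weight}, $\int w\,d|M|<\infty$.

Let $u$ be continuous with compact support in $[0,T)$. Put $z=f(t)$ in (\ref{duhamel}) and integrate against $u(t)dt$. As $\eps\to0$, the left side tends to $\int u\,dL$ by the occupation times formula, since the $\ell_T^{a+}(X)$ are bounded in $L^2$. Therefore
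\begin{equation}\label{limit}
\int u\,dM=\beta\lim_{\eps\to0}\int K^\eps u\,dM,\qquad K^\eps u(s):=\int_s^Tq\big(f(t)-f(s),t-s+\eps\big)u(t)\,dt .
\end{equation}

Uniformly in $a\ge0$, we have $0\le q(a,h)\le C/h$ and $|\partial_hq(a,h)|\le C/h^2$. So the range $t-s>N\eps$ contributes at most $C\|u\|_\infty/N$ to $|K^\eps u-Ku|$. Taking $N=1$, we also get $|K^\eps u|\le K|u|+C\|u\|_\infty$. This bound is $|M|$-integrable, because $|u|\le C_uw$ and $Kw\le w$.

Now fix $s<T$ with $w(s)<\infty$, and consider the range $t-s\le N\eps$. Put $z_\eps(x)=(f(s+\eps x)-f(s))/\sqrt\eps$. By scaling, this range contributes to $Ku(s)$ and $K^\eps u(s)$ at most $\|u\|_\infty$ times
$$
\int_0^Nq(z_\eps(x),x)\,dx\qquad\mbox{and}\qquad\int_0^Nq(z_\eps(x),x+1)\,dx,
$$
respectively. The first integral tends to $0$, since $Kw(s)<\infty$ and $w$ is bounded away from $0$ near $s$. This forces $\min(z_\eps,1/z_\eps)\to0$ in measure on $(0,N)$. So the second integral tends to $0$ by bounded convergence. Letting $N\to\infty$ we find $K^\eps u(s)\to Ku(s)$.

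Thus (\ref{limit}) becomes $\int u\,dM=\beta\int Ku\,dM$. Taking the supremum over all $u$ with $|u|\le w$, we obtain
$$
\int w\,d|M|\le|\beta|\int Kw\,d|M|\le|\beta|\int w\,d|M|<\infty .
$$
Since $|\beta|<1$ and $w>0$, it follows that $M=0$.
\end{proof}

\section{Uniqueness for $\frac12$-H\"older curves with small constant}\label{four}
For $0<\alpha<1$ let
$$
\chi(z):=\alpha\int_0^\infty v^{-1-\alpha}\big(1-e^{-zv-v^2/2}\big)dv,\qquad
\psi(z):=\int_0^\infty v^{-\alpha}e^{-(z+v)^2/2}dv .
$$
Such mixtures are a classical tool for square root boundaries \cite{shepp}. The function $t^{\alpha/2}\chi(x/\sqrt t)$ solves $\partial_t+\frac12\partial_{xx}=0$, and $t^{-\alpha/2}\psi(x/\sqrt t)$ solves $\partial_t-\frac12\partial_{xx}=0$. The function $\psi$ is positive and bounded, and integration by parts gives $\psi'(z)=-e^{-z^2/2}\chi(z)$. Moreover $\chi$ is strictly increasing, and $\chi(z)/z^\alpha$ has a positive finite limit as $z\to\infty$.

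If $0\le c<c_*$, then $\chi(-c)>0$ for $\alpha=\frac12$ by (\ref{cstar}). By continuity we can fix $\alpha\in(\frac12,1)$ with $\chi(-c)>0$. Then
\begin{equation}\label{chi}
\chi(z)\asymp(1+|z|)^\alpha\quad\mbox{and}\quad\psi'(z)<0\qquad\mbox{for }z\ge-c .
\end{equation}
In this section $\beta>0$, and $f$ is continuous, of bounded variation, and satisfies (\ref{Hc}) with this $c$.

\begin{lem}\label{forward}
Every solution of (\ref{model}) from time $0$ satisfies $P(|X_t|\le\rho)\le C(\rho/\sqrt t)^\alpha$ for all $\rho>0$ and $t\in(0,T]$.
\end{lem}
\begin{proof}
Let $\Psi(s,x)=(t-s+\rho^2)^{-\alpha/2}\psi\big((x-f(t))/\sqrt{t-s+\rho^2}\big)$. By (\ref{Hc}) and (\ref{chi}), $\partial_x\Psi(s,f(s))\le0$. Hence $\Psi(s,Y_s)$ is a supermartingale, and $E\Psi(t,Y_t)\le\|\psi\|_\infty t^{-\alpha/2}$. On $\{|X_t|\le\rho\}$ we have $\Psi(t,Y_t)\ge\rho^{-\alpha}\min_{[-1,1]}\psi$.
\end{proof}

Let $h=T/n$, $r=\sqrt h$ and $t_i=ih$. Let $\tilde f$ be the step curve equal to $f(t_i)$ on $[t_i,t_{i+1})$. Fix a bounded Lipschitz function $\phi$, and let $G_i(x)$ be the mean of $\phi(Y_T)$ for the solution for $\tilde f$ from $(t_i,x)$.

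\begin{lem}\label{backward}
With $C$ independent of $n$ and $i$,
$$
|G_i(x)-G_i(y)|\le C(|x-y|+r)^\alpha\qquad\mbox{and}\qquad|G_i(x)-G_i(y)|\le Cr^{\alpha-1}|x-y| .
$$
\end{lem}
\begin{proof}
We use coupling by reflection \cite{lr}. Let $x<y$. Let $Y^1,Y^2$ be the solutions for $\tilde f$ from $(t_i,x)$ and $(t_i,y)$, driven by $W$ and $-W$. Put $B=x+W-W_{t_i}\le Y^1$ and $D=Y^2-B$, and let $\theta$ be the minimum of $T$ and the first zero of $D$. If $Y^1$ is made to follow $Y^2$ after they meet, then $0\le Y^2_T-Y^1_T\le D_\theta$. Hence $|G_i(x)-G_i(y)|\le CE[D_\theta^\alpha]$.

Let $\zeta$ be the minimum of $\theta$ and the time at which the local time of $Y^2$ starts to grow. Up to $\zeta$ the process $D$ is a martingale, so $ED_\zeta=y-x$. On $\{\zeta<\theta\}$ we have $Y^2_\zeta=\tilde f(\zeta)$. The midpoint $(B+Y^2)/2$ is nondecreasing. Before $\theta$ it grows only when $B\le Y^2=\tilde f$. So at a time $t\in[\zeta,\theta]$ it is at most $\sup_{[\zeta,t]}\tilde f\le Y^2_\zeta+c\sqrt{t-\zeta+h}$. With $\xi_t=Y^2_\zeta-B_t$ this reads
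$$
0\le D_t\le2\big(\xi_t+c\sqrt{t-\zeta+h}\big).
$$
By (\ref{chi}), the local martingale $(t-\zeta+h)^{\alpha/2}\chi(\xi_t/\sqrt{t-\zeta+h})$ is therefore positive on $[\zeta,\theta]$, and it dominates a constant multiple of $D_t^\alpha$. Its initial value is at most $C(D_\zeta+r)^\alpha$. Thus $E[D_\theta^\alpha]\le CE(D_\zeta+r)^\alpha\le C(y-x+r)^\alpha$, which is the first bound.

Skew Brownian motion with barrier $0$ has the transition density $\varphi_h(z-x)+\beta\sgn(z)\varphi_h(|x|+|z|)$, see \cite{walsh}. Its derivative in $x$ is bounded by $Ch^{-1}e^{-(z-x)^2/4h}$. Integrating this derivative against $G_{i+1}(z)-G_{i+1}(x)$ gives $|G_i'|\le Cr^{\alpha-1}$ for $i<n$. Finally $G_n=\phi$.
\end{proof}

\begin{prop}\label{holder}
Let $\beta\neq0$, and let $f$ be continuous, of bounded variation, and satisfy (\ref{Hc}) with $c<c_*$. Then the one-dimensional marginals of (\ref{model}) are unique from every starting point.
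\end{prop}
\begin{proof}
We may assume $\beta>0$. Let $Y$ be a solution from $(0,y)$, and let $V_i$ be the variation of $f$ on $[t_i,t_{i+1}]$. On this interval, let $\tilde Y$ be the solution for the constant curve $f(t_i)$, started at $Y_{t_i}$ and driven by the same $W$. Put $\tilde X=\tilde Y-f(t_i)$. Both $Y$ and $\tilde Y$ equal $Y_{t_i}+W-W_{t_i}$ up to the first time $\zeta\ge t_i$ at which $|Y-f(t_i)|\le V_i$. By Lemma \ref{forward} and independence of the increments of $W$,
\begin{equation}\label{hit}
P(\zeta<t_{i+1})\le P\big(|X_{t_i}|\le V_i+\osc_{[t_i,t_{i+1}]}W\big)\le Ct_i^{-\alpha/2}(V_i+r)^\alpha .
\end{equation}
We claim that on $\{\zeta<t_{i+1}\}$
\begin{equation}\label{step}
E\big[\,|Y_{t_{i+1}}-\tilde Y_{t_{i+1}}|\ \big|\ \F_\zeta\big]\le C\min(r,V_i).
\end{equation}

The bound $Cr$ follows from Lemma \ref{push}(ii). For the bound $CV_i$ we follow Le Gall \cite{LeGall}. Let $\Delta=H(X)-H(\tilde X)$. By (\ref{H}), $d\Delta=(g(X)-g(\tilde X))dW-g(X)df$. Fatou's lemma gives
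$$
E\int\frac{\I_{\{\Delta\ne0\}}}{|\Delta|}\,d\langle\Delta\rangle\le CE\int\frac{\I_{\{X\tilde X<0\}}}{|X-\tilde X|}\,dt
\le C\liminf_{\eps\to0}\int_0^1E\int\varphi_\eps\big(vX+(1-v)\tilde X\big)\,dt\,dv .
$$
The right side is finite. Indeed, $vX+(1-v)\tilde X$ is $W$ plus a process of integrable variation, so its expected local times are bounded uniformly in the level and in $v$. Hence $\ell^{0\pm}(\Delta)=0$. Since $|\Delta_\zeta|\le2V_i$, Tanaka's formula gives $E[|\Delta_{t_{i+1}}|\,|\F_\zeta]\le4V_i$. As $H^{-1}$ is Lipschitz, (\ref{step}) follows.

We have $EG_i(Y_{t_i})=EG_{i+1}(\tilde Y_{t_{i+1}})$ and $(V_i+r)^\alpha\min(r,V_i)\le2r^\alpha V_i$. So (\ref{hit}), (\ref{step}) and the second bound of Lemma \ref{backward} give
$$
|EG_{i+1}(Y_{t_{i+1}})-EG_i(Y_{t_i})|\le Ct_i^{-\alpha/2}r^{2\alpha-1}V_i .
$$
We sum over $i\ge m\ge1$, and use the first bound of Lemma \ref{backward} together with $E|Y_{t_m}-y|\le C\sqrt{t_m}$:
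$$
|E\phi(Y_T)-G_m(y)|\le Ct_m^{-\alpha/2}r^{2\alpha-1}\int_0^T|df|+C(\sqrt{t_m}+r)^\alpha .
$$
The number $G_m(y)$ does not depend on the solution. Let $n\to\infty$ with $t_m\to s>0$, and then $s\to0$. Since $\alpha>\frac12$, all solutions give the same $E\phi(Y_T)$. The same argument applies to every earlier terminal time.
\end{proof}

\section{The zeros of the curve and the main theorem}\label{five}
We call $t_0\ge0$ {\it regular} if, on some interval $[t_0,t_0+\eps]$, the function $\lambda$ is monotone or satisfies (\ref{new}). We will assume:
\begin{equation}\label{reg}
\mbox{every $t$ with $\lambda(t)>0$ is regular.}
\end{equation}
Under (\ref{reg}), pathwise uniqueness holds on every interval without zeros of $\lambda$. Indeed, let $t_0$ be the largest time up to which two solutions agree a.s. By Lemma \ref{local} and Proposition \ref{monotone} or \ref{holder}, they also agree on a right neighbourhood of $t_0$.

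\begin{lem}\label{maxprinc}
Assume (\ref{reg}). Let $R,R'$ be solutions on $[s,T]$, and suppose that $P(R'_t=0)=0$ at every zero $t\in[s,T]$ of $\lambda$. Then $N(T)\le N(s)$, where
$$
N(t):=\sup_x\big\{P(R_t>x)-P(R'_t>x)\big\}.
$$
\end{lem}
\begin{proof}
Let $\eta(\eps)$ be the supremum of $P(R'_t\le2\eps)$ over the $t\in[s,T]$ with $\lambda^2(t)\le\eps$, and $0$ if there are none. By compactness and continuity of the paths, $\eta(\eps)\to0$ as $\eps\to0$. We can divide $[s,T]$ into finitely many intervals $[u,v]$, on each of which $\lambda>0$ or $\lambda^2<\eps$. It suffices to show that $N(v)\le\max(N(u),\eta(\eps))$ for each of them.

Let $\lambda>0$ on $[u,v]$. Shifting quantiles by $N(u)$ couples the laws at time $u$ in such a way that $P(R_u>R'_u)\le N(u)$. The construction of Yamada and Watanabe \cite{YW} extends this to a coupling of the solutions with a common Brownian motion. By comparison, $N(v)\le P(R_v>R'_v)\le N(u)$.

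Let $\lambda^2<\eps$ on $[u,v]$, and let $u\le t<t+h\le v$. For $x\le2\eps$ the difference in $N(t+h)$ is at most $\eta(\eps)$. For $x>2\eps$, compare $R$ with the free process $U$ started from $R_t$ at time $t$. The events $\{R_{t+h}>x\}$ and $\{U_{t+h}>x\}$ differ only if one of the two processes crosses $(\eps,2\eps)$ in this time. No local time acts in that interval, so this has probability at most $C_\eps h^2$. Thus $P(R_{t+h}>x)$ is within $C_\eps h^2$ of $E\phi(R_t)$, where $\phi(z)=P_z(U_h>x)$. The same holds for $R'$. As $\phi$ is nondecreasing with values in $[0,1]$, we have $E\phi(R_t)-E\phi(R'_t)\le N(t)$. Hence
$$
N(t+h)\le\max\big(\eta(\eps),\,N(t)+2C_\eps h^2\big).
$$
Iterate this with $h=(v-u)/n$, and let $n\to\infty$.
\end{proof}

For $p>\frac12$ the hypothesis $P(R'_t=0)=0$ holds at every $t>0$, because $R'$ dominates the free process. For $p<\frac12$ we need a lower bound.

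\begin{lem}\label{lower}
Let $p<\frac12$. Let $[u_n,t_n]$ be intervals of length $h_n\to0$, each containing a zero of $\lambda$. Suppose that on these intervals $\lambda^2$ has variation $o(h_n)$, or is Lipschitz with a fixed constant. Then there is $c_1>0$ such that every solution satisfies $P(R_{t_n}\ge c_1h_n|\F_{u_n})\ge c_1$ for large $n$.
\end{lem}
\begin{proof}
We drop the index $n$ and condition on $\F_u$, so that $R_u=x$ is fixed. Since $R\le U$, we have $ER_s^2\le C(x+h)^2$ on $[u,t]$. By the Paley-Zygmund inequality it suffices to show $ER_t\ge c_2(x+h)$ for some $c_2>0$.

In the first case $\lambda^2=o(h)$ on $[u,t]$. Since $R-2\lambda^2\le H(R-\lambda^2)\le2R$, formula (\ref{H}) gives
$$
2ER_t\ge x+(1-|\beta|)\frac{\sigma^2\delta}{4}h-Ch(x+h)-o(h),
$$
as required.

In the second case put $\eta=\sigma^2\delta/8$, and let $\Lambda\ge\eta$ be a Lipschitz constant. Define $\Gamma(s)=\max_{s\le v\le t}\{\lambda^2(v)-\eta(v-s)\}$. Then $\lambda^2\le\Gamma\le\Lambda h$ and $\Gamma'\le\eta$. Tanaka's formula for $(R-\Gamma)^+$ gives
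$$
ER_t\ge(x-\Lambda h)^++\eta\int_u^tP(R_s>\Gamma(s))\,ds-Ch(x+h).
$$
It remains to bound the integral below by a multiple of $h$.

Let $(a,a')$ be a component of $\{\Gamma>\lambda^2\}\cap(u+\frac h2,t)$. On it $\Gamma'=\eta$, so $\lambda^2(a')=\Gamma(a')\ge\eta(a'-a)$. Hence $\Gamma\le2\lambda^2$ on its last part of length $\eta(a'-a)/(2\Lambda)$. So the set $G$ of $s\in[u+\frac h2,t]$ with $\Gamma(s)\le2\lambda^2(s)$ has measure at least $\eta h/(4\Lambda)$. We show that $P(R_s>2\lambda^2(s))$ is bounded below for a.e.\ $s\in G$. Where $\lambda(s)=0$, this holds because $R$ spends zero time at $0$.

If $z=\lambda^2(s)>0$, then $[s-z/(2\Lambda),s]\subset[u,t]$. Divide time and space by $z$ on this interval. We obtain a $\Lambda$-Lipschitz curve with values in $[\frac12,\frac32]$ on an interval of length $1/(2\Lambda)$, and $b$ is replaced by $bz\le b$. By comparison we may start the solution at $0$. With probability bounded below it reaches $\frac14$ in the first half of the interval. From there on, by (\ref{root}), $Y-f$ is a skew Brownian motion with a uniformly bounded drift, as long as $Y$ stays in a fixed compact subset of $(0,\infty)$. By Girsanov's theorem and the full support of skew Brownian motion, the solution ends above $2$ with probability bounded below.
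\end{proof}

For the free process from $0$, the law of $U_h/h$ converges to a gamma law as $h\to0$. By Blumenthal's zero-one law, for every deterministic sequence $h_k\downarrow0$,
\begin{equation}\label{free}
\liminf U_{h_k}/h_k=0\quad\mbox{and}\quad\limsup U_{h_k}/h_k=\infty\qquad\mbox{a.s.}
\end{equation}

\begin{lem}\label{start}
Let $R$ be a solution with $R_0=\lambda(0)=0$.
\begin{itemize}
\item[(i)] Let $p>\frac12$. If $\lambda$ is monotone near $0$, or $\liminf_{h\to0}h^{-1}\max_{[0,h]}\lambda^2<\infty$, then $\liminf_{h\to0}R_h/h<\infty$ a.s.
\item[(ii)] Let $p<\frac12$. If $\lambda^2$ is monotone or Lipschitz near $0$, or has variation $o(h)$ on $[0,h]$, then $\limsup_{h\to0}R_h/h>0$ a.s.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $r=\sqrt h$ and $K\ge1$, with $Kh\le1$. Let $\zeta$ be the first time at which $Y=\frac2\sigma\sqrt R$ equals $2Kr$, and $\zeta'$ the next exit time from $(Kr,3Kr)$, both capped at $h$. Between these times the drift in (\ref{root}) is bounded by $C/r$. In the monotone case, Lemma \ref{push}(i) gives $E|Y_{\zeta'}-Y_\zeta|\le Cr$ with $C$ independent of $K$. In the other case the same bound holds for large $K$ along a sequence $h\to0$, because the curve stays below $Kr$. Thus $P(Y_h\ge3K\sqrt h)\le C/K$ along a sequence $h\to0$, and $P(R_h/h\to\infty)=0$.

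(ii) The event $A=\{R_h=o(h)\}$ belongs to $\F_0$. If Lemma \ref{lower} applies to a sequence of intervals $[0,h_n]$, then $c_1P(A)\le P(A,\,R_{h_n}\ge c_1h_n)\to0$. Otherwise $\lambda$ is monotone and $\liminf\lambda^2(h)/h>0$. Then on $A$ the solution stays below the curve at small positive times, and so it equals the free process there. By (\ref{free}), $P(A)=0$.
\end{proof}

We can now state and prove the main theorem.

\begin{theo}\label{main}
Let $\sigma,\delta>0$, $b\ge0$ and $p\in(0,1)$. Suppose that every $t$ with $\lambda(t)>0$ is the left end point of an interval on which $\lambda$ is monotone or satisfies (\ref{new}). Then pathwise uniqueness holds for (\ref{cir}) in each of the following cases.
\begin{itemize}
\item[(a)] Every zero of $\lambda$, if there is any, is the left end point of an interval on which $\lambda$ is monotone.
\item[(b)] $p>\frac12$, and either $R_0+\lambda(0)>0$ a.s., or $\lambda$ is monotone near $0$, or $\liminf_{h\to0}h^{-1}\max_{[0,h]}\lambda^2<\infty$.
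\item[(c)] $p<\frac12$, and for every zero $t$ of $\lambda$, the function $\lambda^2$ is Lipschitz near $t$ or has variation $o(h)$ on $[t-h,t+h]\cap\R^+$.
\end{itemize}
\end{theo}
\begin{proof}
Let $S\ge I$ be the maximum and minimum of two solutions. Suppose that the largest time $t_0$ up to which they agree a.s.\ is finite. Then $\lambda(t_0)=0$, and $\lambda$ does not vanish identically on a right neighbourhood of $t_0$. We show that $S_T=I_T$ a.s.\ for all $T>t_0$ close to $t_0$, which is a contradiction. It is enough to show $P(S_T>x)\le P(I_T>x)$ for all $x$.

For such $T$, we have $P(I_t=0)=0$ at every zero $t\in(t_0,T]$. In case (a) there are no such zeros. In case (b), $I$ dominates the free process. In case (c), Lemma \ref{lower} gives $P(I_t=0|\F_{t-h_n})\le1-c_1$, and L\'evy's zero-one law applies. Conditioning on $\{I_{t_0}>0\}$ and using Lemma \ref{maxprinc}, we get $S_T=I_T$ on that event.

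It remains to work conditionally on $\{I_{t_0}=0\}$. In case (b) this event is null unless $t_0=0$. After shifting $t_0$ to $0$, Lemma \ref{start} therefore applies in all three cases. Let $I'$ be a copy of $I$, with its own Brownian motion, independent of $S$. We claim that a.s.
\begin{equation}\label{cross}
S_h\le I'_h\quad\mbox{for some rational }h\in(0,T).
\end{equation}
If $p>\frac12$, condition on $S$, and choose rationals $h_k\downarrow0$ along which $S_{h_k}/h_k$ is bounded. Since $I'$ dominates a free process, (\ref{free}) gives (\ref{cross}). If $p<\frac12$, condition on $I'$, and choose $h_k$ along which $I'_{h_k}/h_k$ is bounded away from $0$. Since $S$ is dominated by a free process, (\ref{free}) again gives (\ref{cross}).

Fix rationals $h_1<\dots<h_m$ in $(0,T)$. Let $A_j$ be the event that $h_j$ is the first of them with $S_{h_j}\le I'_{h_j}$. Conditionally on $A_j$, both processes are solutions on $[h_j,T]$, and $N(h_j)=0$. Lemma \ref{maxprinc} gives $P(S_T>x,A_j)\le P(I'_T>x,A_j)$. Sum over $j$, and let the finite set increase to all rationals in $(0,T)$. By (\ref{cross}), $P(S_T>x)\le P(I_T>x)$.
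\end{proof}

\begin{cor}\label{explicit}
Pathwise uniqueness holds for (\ref{cir}) under each of the following conditions.
\begin{itemize}
\item[(i)] $\lambda$ is monotone, or piecewise monotone.
\item[(ii)] (\ref{new}) holds locally, and $p>\frac12$ or $\lambda>0$.
\item[(iii)] $\lambda^2$ is locally Lipschitz.
\item[(iv)] $p>\frac12$ and $d\lambda^2\le C\,dt$ locally, or $p<\frac12$ and (\ref{old}) holds.
\end{itemize}
\end{cor}
\begin{proof}
(i) is covered by (a), and (ii) by (a) or (b). In (iii) and (iv), $\overline p\lambda$ satisfies a one-sided Lipschitz bound near every point where $\lambda>0$. So (\ref{new}) holds on short intervals there. For $p>\frac12$ use (b). For $p<\frac12$ use (c) in case (iii), and (a) in case (iv), since (\ref{old}) makes $\lambda$ increasing near each of its zeros.
\end{proof}

\section{Non-uniqueness for a $\frac12$-H\"older curve}\label{six}
We work with (\ref{model}) and $\beta>0$, and write $Y^y$ for the solution from $(0,y)$. For a step curve $f$ on $[0,1]$ let
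$$
a_k(y):=E\big[(\beta\ell_1)^k\,\big|\,Y_0=y\big]\quad(k=1,2),\qquad\kappa(f):=\int_\R a_1(y)\,dy .
$$
The functions $a_k$ are bounded and have Gaussian tails, and $0<\kappa(f)<\infty$.

\begin{lem}\label{imitate}
(i) Let $m\ge0$ be a Lipschitz function with compact support in $[0,T]\times\R$, such that $\int m(t,x)dx=\kappa(f)$ for all $t$. Let $d\xi^y=dW+m(t,\xi^y)dt$ and $\xi_0^y=y$. Then there are random step curves $f_n$, independent of $W$, whose solutions satisfy $E|Y^{n,y}_T-\xi^y_T|\to0$ for every $y$. The values of $f_n$ lie within distance $O(n^{-1/2})$ of the spatial support of $m$.\\
(ii) The supremum $\kappa_*$ of $\kappa(f)$ over all step curves is infinite.
\end{lem}
\begin{proof}
(i) Let $h=T/n$, $r=\sqrt h$, $t_j=jh$ and $\kappa=\kappa(f)$. Choose independent variables $\vartheta_j$ with densities $m(t_j,\cdot)/\kappa$, and put $f_n(t)=\vartheta_j+rf((t-t_j)/h)$ on $[t_j,t_{j+1})$. Let $\Delta_j$ be the increment of $\beta\ell$ on this interval. Let ${\cal G}_j$ be generated by $W$ up to $t_j$ and by the $\vartheta_i$ with $i<j$. By scaling,
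$$
E[\Delta_j^k|{\cal G}_j]=\frac{r^{k+1}}{\kappa}\int a_k(v)\,m(t_j,Y_{t_j}-rv)\,dv .
$$
This equals $h\,m(t_j,Y_{t_j})+O(r^3)$ for $k=1$, and $O(r^3)$ for $k=2$. Hence $Y_{t_i}-y-W_{t_i}-\sum_{j<i}h\,m(t_j,Y_{t_j})$ has $L^2$ norm $O(\sqrt r)$, uniformly in $i$. The discrete Gronwall lemma gives the assertion.

(ii) By scaling, every step curve on $[0,T]$ satisfies $\int E[Y^y_T-y]\,dy\le\kappa_*T$. Fix $f$ and $v>0$. Let $m_0\ge0$ be Lipschitz, supported in $[0,1]$, with integral $\kappa=\kappa(f)$. Apply (i) to $m(t,x)=m_0(x-vt)$. The process $Z_t=\xi_t-vt$ is a diffusion with drift $m_0-v$, and Fatou's lemma gives
$$
\int_\R E_y\int_0^Tm_0(Z_t)\,dt\,dy\le\kappa_*T .
$$
Uniformly in $1\le y\le(1-2\eps)vT$, the process $Z$ reaches $1$ before time $(1-\eps)T$ with probability tending to one as $T\to\infty$. Therefore $\kappa_*\ge vE_1\int_0^\infty m_0(Z_t)dt$.

Let $M_0(z)=\int_0^zm_0$. The scale function $\mathsf s$ of $Z$ is given by $\mathsf s'(z)=e^{2vz-2M_0(z)}$ and $\mathsf s(-\infty)=0$. It satisfies $\mathsf s(\infty)=\infty$, and $\mathsf s\ge1/(2v)$ on $[0,1]$. The formula for the Green function yields
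$$
\kappa_*\ge v\int_0^1m_0(z)\frac{2\mathsf s(z)}{\mathsf s'(z)}\,dz\ge e^{-2v}\int_0^1m_0e^{2M_0}dz=e^{-2v}\,\frac{e^{2\kappa}-1}{2}.
$$
Letting $v\to0$ we find $\kappa_*\ge\kappa(f)+\kappa(f)^2$ for every $f$. As $\kappa_*>0$, this forces $\kappa_*=\infty$.
\end{proof}

\begin{lem}\label{route}
Let $0<y_1<\dots<y_l$ and $z_1<\dots<z_l<5$, with $y_k\le z_k$, and let $\eta>0$. For all sufficiently small $T$ there is a Lipschitz curve $[0,T]\to[0,7]$, with any prescribed end values in $[0,7]$, such that
$$
\sum_kP\big(|Y^{y_k}_T-z_k|\ge\eta\big)<\eta .
$$
\end{lem}
\begin{proof}
The segments $\gamma_k(t)=y_k+(z_k-y_k)t/T$ lie in $(0,5)$, and their distances from each other and from $\{0,5\}$ are bounded below independently of $T$. Choose a Lipschitz drift $m_1\ge0$, supported in $[0,T]\times(0,5)$, that equals $(z_k-y_k)/T$ in a tube around $\gamma_k$ whose width does not depend on $T$. Then $\xi^{y_k}=\gamma_k+W$ as long as $|W|$ is small, whatever drift is added above the level $5$. So for small $T$ the required inequality holds with $\xi$ in place of $Y$.

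Fix such a $T$. By Lemma \ref{imitate}(ii) there is a step curve $f$ with $\kappa(f)\ge\sup_t\int m_1(t,x)dx$. With a Lipschitz probability density $m_2$ on $[5,6]$, apply Lemma \ref{imitate}(i) to
$$
m(t,x)=m_1(t,x)+\Big(\kappa(f)-\int m_1(t,z)\,dz\Big)m_2(x).
$$
For large $n$, some realization of $f_n$ satisfies the inequality and has values in $[0,7]$.

Finally replace this step curve by linear pieces on intervals of length $\eps$ at its jumps and at both ends. On each of these intervals the solution moves by $O(\sqrt\eps)$ in mean, by Lemma \ref{push}(i). The transition function of skew Brownian motion is weakly continuous in time and starting point. So the laws at time $T$ converge as $\eps\to0$, and the strict inequality persists for small $\eps$.
\end{proof}

\begin{prop}\label{bistable}
There are $\tau>0$ and an absolutely continuous $f_\infty:[0,\tau]\to[0,7]$, vanishing at both ends, with $\int_s^t|f'_\infty|\le C\sqrt{t-s}$ and the following property. For every initial law on $[1,2]$, equation (\ref{model}) has solutions $Y,Y'$ with
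$$
P(Y_\tau\le3)\ge\tfrac9{10},\qquad P(Y'_\tau\ge4)\ge\tfrac9{10}.
$$
Each of them stays in $(-1,8)$ with probability at least $\frac{99}{100}$.
\end{prop}
\begin{proof}
{\it Step 1: an operation on curves.} Let $\rho=1/100$, $\eta=\rho/10$, and $x_j=2+j/5$ for $j=1,\dots,4$. We write $(z)_j$ for the point $x_j+\rho z$, and use the same notation for lists of points. Let $\cal C$ be the set of Lipschitz curves $[0,\tau]\to[0,7]$ that vanish at both ends.

Divide $[0,\tau]$ into consecutive intervals $J_0,I_1,J_1,\dots,I_4,J_4$, where each $I_j$ has length $\rho^2\tau$ and the $J_j$ have equal lengths. For $f\in\cal C$ define $\T f\in\cal C$ as follows. On $I_j$ it is the small copy $x_j+\rho f((t-\min I_j)/\rho^2)$. On $J_j$ it is a curve from Lemma \ref{route}, independent of $f$, with the end values required by continuity, for these points $y_k\mapsto z_k$:
$$
\begin{array}{lrcl}
J_0: & (1,\,2)&\mapsto&(1.4,\,1.6)_1,\\
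J_j,\ j=1,3: & (-1,\,0,\,3,\,4,\,8)_j&\mapsto&(-2,\,1.4,\,1.6,\,5,\,6)_{j+1},\\
J_2: & (3,\,4,\,8)_2&\mapsto&(-2,\,1.4,\,1.6)_3,\\
J_4: & (3,\,4)_4&\mapsto&(2.9,\,4.5).
\end{array}
$$
We fix $\tau$ so small that Lemma \ref{route} applies to these five tasks, and to the task $1\mapsto4.5$ in time $\tau$, and that $P(\osc_{[0,\tau]}W\ge\eta)<\eta$.

{\it Step 2: error correction.} For $f\in\cal C$ let $e_0(f)=P(Y^2_\tau\ge3)$ and $e_1(f)=P(Y^1_\tau\le4)$. We claim that
\begin{equation}\label{correct}
e_i(\T f)\le6\,e_i(f)^2+\tfrac1{100},\qquad i=0,1 .
\end{equation}
Outside an event of probability $6\eta<\frac1{100}$, we have $\osc_{[0,\tau]}W<\eta$, and on every $J_j$ the solutions from the listed points end within $\eta$ of their targets. We work outside this event, and control all other solutions by comparison. In the coordinate $(\cdot)_j$, a solution then decreases by at most $0.1$ during $I_j$. If it enters $I_j$ at or below $-1.9$, it leaves below $-1$. If it enters at or below $7$, it leaves below $8$.

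For $i=1$, call $I_j$ faulty if the solution entering at $(1)_j$ leaves at or below $(4)_j$. By scaling, these are independent events of probability $e_1(f)$. Suppose that at most one occurs, and start from $1$. The solution enters $I_1$ above $(1)_1$. If $I_1$ is not faulty, it leaves above $(4)_1$, enters $I_2$ above $(4.9)_2$, and leaves above $(4)_2$. If $I_1$ is faulty, it leaves above $(0)_1$, enters $I_2$ above $(1)_2$, and again leaves above $(4)_2$. In both cases it enters $I_3$ above $(1)_3$. By the same argument it leaves $I_4$ above $(4)_4$, and so it ends above $4$.

For $i=0$, call $I_j$ faulty if the solution entering at $(2)_j$ leaves at or above $(3)_j$. These are independent events of probability $e_0(f)$. Suppose that at most one occurs, and start from $2$. The solution enters $I_1$ below $(2)_1$. If neither $I_1$ nor $I_2$ is faulty, it enters $I_2$ below $(2)_2$ and leaves below $(3)_2$. It then enters both $I_3$ and $I_4$ below $-1.9$ in their coordinates. Otherwise, neither $I_3$ nor $I_4$ is faulty. The solution leaves $I_1$ and $I_2$ below $8$ in their coordinates, so it enters $I_3$ below $(2)_3$, and then $I_4$ below $(2)_4$. In both cases it leaves $I_4$ below $(3)_4$, and so it ends below $3$.

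Two or more faults have probability at most $6e_i(f)^2$. This proves (\ref{correct}).

{\it Step 3: iteration.} Let $f^0=0$, and let $f^1\in\cal C$ be given by Lemma \ref{route} for $1\mapsto4.5$. Then $e_i(f^i)\le\frac1{10}$. By (\ref{correct}),
\begin{equation}\label{keep}
e_i(\T^nf^i)\le\tfrac1{10}\qquad\mbox{for all $n$ and }i=0,1 .
\end{equation}
On the other hand $\int|(\T f-\T\tilde f)'|=4\rho\int|(f-\tilde f)'|$, and $4\rho<1$. So both sequences $\T^nf^i$ converge in $H^{1,1}$ to the {\it same} curve $f_\infty$.

Let $E_k$ be the union of the $4^k$ disjoint intervals of length $\rho^{2k}\tau$ that carry the copies of generation $k$. Then $|(\T^nf^i)'|\le C\sum_{k\ge0}\rho^{-k}\I_{E_k}$, with $C$ independent of $n$. If $\rho^{2l+2}\tau<t-s\le\rho^{2l}\tau$, then $[s,t]$ meets at most two intervals of generation $l$. Hence
$$
\int_s^t|(\T^nf^i)'|\le C\sum_{k<l}\rho^{-k}(t-s)+2C\tau\sum_{k\ge l}4^{k-l}\rho^k\le C'\sqrt{t-s}.
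$$
The same bound holds for $f_\infty$. Lemma \ref{compact} now applies to both sequences. By (\ref{keep}) and comparison, the limit points have the required properties at time $\tau$. They stay in $(-1,8)$ whenever $\osc_{[0,\tau]}W<1$.
\end{proof}

\begin{theo}\label{counter}
Let $\sigma,\delta>0$, $b\ge0$ and $p\in(0,1)$, $p\ne\frac12$. There is an absolutely continuous $\lambda>0$, constant outside a bounded interval, with
$$
\int_s^t|\lambda'(u)|\,du\le C\sqrt{t-s}\qquad(0\le s<t),
$$
such that for every initial value $R_0\ge0$ equation (\ref{cir}) has two solutions with different laws. In particular, pathwise uniqueness fails.
\end{theo}
\begin{proof}
Take $f_\infty$ from Proposition \ref{bistable} for the parameter $|\beta|$. Put $f(t)=10+\overline pf_\infty(t-1)$ on $[1,1+\tau]$, and $f=10$ elsewhere, and let $\lambda=\frac\sigma2f$. Up to time $1$ the curve is constant and the solution is a regular diffusion. So $\overline p(\frac2\sigma\sqrt{R_1}-10)\in[1,2]$ with positive probability.

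Use the conditional law on this event as the initial law in Proposition \ref{bistable}. We obtain two solutions of (\ref{model}) for $f$ from time $1$, whose laws still differ when they are stopped on leaving $(1,19)$. The Girsanov bijection of Section \ref{two} turns them into two stopped solutions of (\ref{cir}) with different laws. Attach them to the solution on $[0,1]$, and continue by Lemma \ref{local}(i). Since pathwise uniqueness implies uniqueness in law \cite{YW}, the last assertion follows.
\end{proof}

\begin{rem}
Fix the parameters, with $p\neq\frac12$. Let $c_{\rm crit}$ be the supremum of all $c$ such that pathwise uniqueness holds for every strictly positive curve of locally bounded variation with $|\lambda(t)-\lambda(s)|\le\frac\sigma2c\sqrt{|t-s|}$. Corollary \ref{explicit} and Theorem \ref{counter} show that
$$
c_*\le c_{\rm crit}<\infty .
$$
The exact value of $c_{\rm crit}$ remains open.
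\end{rem}

\begin{thebibliography}{99}
\bibitem{em} P. \'Etor\'e, M. Martinez, Time inhomogeneous stochastic differential equations involving the local time of the unknown process, and associated parabolic operators, Stochastic Process. Appl. 128 (2018); arXiv:1608.07149.
\bibitem{hs} J. M. Harrison, L. A. Shepp, On skew Brownian motion, Ann. Probab. 9 (1981), 309--313.
\bibitem{ks} B. Kopytko, R. Shevchuk, One-dimensional diffusion processes with moving membrane: partial reflection in combination with jump-like exit of process from membrane, arXiv:1912.12433.
\bibitem{LeGall} J.-F. Le Gall, One-dimensional stochastic differential equations involving the local times of the unknown process, Lecture Notes in Math. 1095, Springer, 1984, 51--82.
\bibitem{lr} T. Lindvall, L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, Ann. Probab. 14 (1986), 860--872.
\bibitem{ms} E. F. Moore, C. E. Shannon, Reliable circuits using less reliable relays, J. Franklin Inst. 262 (1956), 191--208 and 281--297.
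\bibitem{nakao} S. Nakao, On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations, Osaka J. Math. 9 (1972), 513--518.
\bibitem{peskir} G. Peskir, On integral equations arising in the first-passage problem for Brownian motion, J. Integral Equations Appl. 14 (2002), 397--423.
\bibitem{RY} D. Revuz, M. Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer, 1999.
\bibitem{shepp} L. A. Shepp, A first passage problem for the Wiener process, Ann. Math. Statist. 38 (1967), 1912--1914.
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, Multidimensional Diffusion Processes, Springer, 1979.
\bibitem{Tr5} G. Trutnau, Weak existence of the squared Bessel and CIR processes with skew reflection on a deterministic time-dependent curve, Stochastic Process. Appl. 120 (2010); arXiv:0804.0119.
\bibitem{Tr} G. Trutnau, Pathwise uniqueness of the squared Bessel and CIR processes with skew reflection on a deterministic time dependent curve, Stochastic Process. Appl. 121 (2011); arXiv:0804.0123.
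\bibitem{walsh} J. B. Walsh, A diffusion with a discontinuous local time, Ast\'erisque 52--53 (1978), 37--45.
\bibitem{wang} C. Wang, Perturbed Brownian motion reflected at a time-dependent boundary, arXiv:2609.20491.
\bibitem{YW} T. Yamada, S. Watanabe, On the uniqueness of solutions of stochastic differential equations, J. Math. Kyoto Univ. 11 (1971), 155--167.
\end{thebibliography}
\end{document}
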